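\documentclass{article}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\usepackage{latexsym,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cost}{\mathop{\mathrm{cost}}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Disjoint Paths in Graphs of Independence Number Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The {\sc Disjoint Paths} problem is as follows: given a graph $G$ and $k$ pairs of terminals, decide whether the pairs can be joined by $k$ vertex-disjoint paths. The number $k$ is part of the input. Kern et al. (2022) determined the complexity of this problem on $H$-free graphs for all but three graphs $H$. They showed that it is NP-complete on graphs of independence number at most three and asked for its complexity on graphs of independence number at most two. Combining matching and absorption arguments, we prove that in this case the problem has a deterministic polynomial-time algorithm. It follows that {\sc Disjoint Paths} and the more general {\sc Disjoint Connected Subgraphs} are polynomial-time solvable on $(P_1+P_3)$-free graphs. This settles two of the three open cases for both problems. The case $H=2P_1+P_2$ remains open.
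\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and undirected. We write $P_r$ for the path on $r$ vertices, $G+G'$ for the disjoint union of $G$ and $G'$, and $rG$ for the disjoint union of $r$ copies of $G$. A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. Thus, the $3P_1$-free graphs are those of independence number at most two. We study the following problem.

\begin{center}
\fbox{\begin{tabular}{p{18mm}p{105mm}}
\multicolumn{2}{l}{{\sc Disjoint Paths (DP)}}\\
\textsl{Input:} & A graph $G$ and disjoint pairs $(s_1,t_1),\dots,(s_k,t_k)$ of its vertices, called terminals.\\
\textsl{Question:} & Does $G$ have $k$ vertex-disjoint paths, the $j$th of which joins $s_j$ and $t_j$?
\end{tabular}}
\end{center}

In {\sc Disjoint Connected Subgraphs} (DCS), the pairs are replaced by disjoint terminal sets of any size, and we look for disjoint connected subgraphs containing them.

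Robertson and Seymour \cite{RS} proved that DP is polynomial-time solvable when $k$ is fixed. When $k$ is part of the input, DP is NP-complete \cite{Karp}, even on interval graphs \cite{NS} and on split graphs \cite{HHLS}. Gurski and Wanke \cite{GW} gave a polynomial-time algorithm for $P_4$-free graphs. Kern {\em et al.} \cite{KMPSL} considered all classes of $H$-free graphs and obtained the following result.

\begin{theorem}[\cite{KMPSL}]\label{thm:kern}
\begin{enumerate}
\item[(a)] Let $H\notin\{3P_1,\,P_1+P_3,\,2P_1+P_2\}$. If $H$ is an induced subgraph of $P_4$, then DP and DCS are polynomial-time solvable on $H$-free graphs. Otherwise, both are NP-complete on $H$-free graphs.
\item[(b)] On $3P_1$-free graphs and on $(P_1+P_3)$-free graphs, both problems are polynomially equivalent to DP on $3P_1$-free graphs.
\end{enumerate}
\end{theorem}

In particular, DP is NP-complete on $4P_1$-free graphs. The complexity of DP on $3P_1$-free graphs is the first question in Open Problem~1 of \cite{KMPSL}. Kern {\em et al.} solved the special case of graphs whose vertex set is the union of two cliques, and to our knowledge this is the best earlier result on the question. We answer it in full.

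\begin{theorem}\label{thm:main}
On $3P_1$-free graphs, DP can be solved by a deterministic polynomial-time algorithm, which also finds the paths when they exist.
\end{theorem}

By Theorems \ref{thm:kern} and \ref{thm:main}, only one graph $H$ is now unclassified.

\begin{corollary}
Let $H\ne 2P_1+P_2$. If $H$ is an induced subgraph of $P_4$ or of $P_1+P_3$, then DP and DCS are polynomial-time solvable on $H$-free graphs. Otherwise, both are NP-complete on $H$-free graphs.
\end{corollary}

In a $3P_1$-free graph we may assume that each path has at most two inner vertices. Paths with one inner vertex can be packed by bipartite matching, as in \cite{GW,KMPSL}. A path with two inner vertices ties together three objects, namely a terminal pair and the two ends of an edge, and so leads to a three-dimensional matching problem. Section \ref{sec:req} describes this problem.

In Section \ref{sec:spare} we solve it by weighted matching, provided that some solution leaves a large constant number of vertices unused. In Section \ref{sec:abs} we show that either of two patterns in a solution allows us to create such unused vertices and to absorb them afterwards. In Section \ref{sec:rigid} we prove that if no solution contains these patterns, then the problem reduces to polynomially many perfect matching problems. The idea of absorption is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Absorbers were combined with a bounded description of the obstacles by Han \cite{Han}, following Keevash, Knox and Mycroft \cite{KKM}, to decide whether a dense hypergraph has a perfect matching. We use no results from these three papers, and need only Ramsey's theorem and standard matching theory \cite{LP}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:main}, and Section \ref{sec:dis} contains open problems.

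\section{Requests and Routings}\label{sec:req}

Let $G$ be $3P_1$-free. If $s_j$ and $t_j$ are adjacent, we join them by their edge and delete them. So assume that no pair is adjacent, and let $V$ be the set of non-terminal vertices. We refer to the pair $(s_j,t_j)$ as the {\em request} $j$. Each vertex of $V$ is adjacent to $s_j$ or $t_j$. Hence $V$ is partitioned into the set $M_j$ of common neighbours of $s_j$ and $t_j$, the set $A_j$ of vertices adjacent to $s_j$ but not $t_j$, and the set $B_j$ of vertices adjacent to $t_j$ but not $s_j$. We call $A_j$ and $B_j$ the {\em sides} of $j$, and we interchange their names whenever convenient. The following property will be used constantly.

\begin{description}
\item[P1] Each side is a clique. Consequently, a non-neighbour of a vertex of $A_j$ lies in $B_j\cup M_j$, and a non-neighbour of a vertex of $B_j$ lies in $A_j\cup M_j$.
\end{description}

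A request $j$ {\em separates} an edge if the edge has one end in $A_j$ and the other in $B_j$. A subset of $V$ {\em serves} $j$ if it contains a vertex of $M_j$ or an edge separated by $j$. We say that $j$ {\em accepts} an edge of $G[V]$ if the two ends form a set serving $j$. Otherwise $j$ {\em rejects} the edge, and this happens exactly when both ends lie in the same side of $j$.

A {\em routing} of a set of requests assigns to each of them either a vertex of $M_j$ or an edge separated by $j$, so that no vertex is used twice. A request $j$ that is assigned an edge is a {\em holder}, and its edge is denoted by $e_j$. Unless we say otherwise, a routing is a routing of all requests. To construct one, it is enough to give the requests disjoint sets that serve them.

The paths in a solution of DP may be taken to be induced, and $P_5$ contains $3P_1$. Thus, we have the following:

\begin{lemma}\label{lem:routing}
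An instance of DP on a $3P_1$-free graph is positive if and only if it has a routing.
\end{lemma}

From now on we work only with $G[V]$ and the partitions $(A_j,B_j,M_j)$.

\section{Routings with Spare Vertices}\label{sec:spare}

Let $W\subseteq V$. A {\em $W$-routing} is a routing in which no assigned edge has an end in $W$. Its {\em cost} is the number of vertices of $V\setminus W$ that it uses, and the other vertices of $V\setminus W$ are {\em spare}. Throughout the paper, $c=10^6$. This section is devoted to the following result.

\begin{theorem}\label{thm:spare}
There is a polynomial-time algorithm which, given $W$, finds a $W$-routing with at least $c$ spare vertices whenever one exists.
\end{theorem}

Suppose that such a $W$-routing exists. Let $n=|V\setminus W|$, and let $f(t)$ be the minimum cost of a $W$-routing of $t$ requests, over all choices of these requests. Then $f(t)\le f(k)\le n-c$ for $t\le k$. Let $R$ be a $W$-routing of $t<k$ requests of cost $f(t)$. It suffices to construct from $R$, in polynomial time, a $W$-routing of $t+1$ requests of cost $f(t+1)$.

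\subsection{Matching form}

The Ramsey number $R(3,1000)$ is less than $c$, so we can find a clique $Z$ of $1000$ spare vertices of $R$. A request $j$ is {\em easy} if $|Z\cap M_j|\ge 200$, and {\em hard} otherwise. Name the sides of each hard request $j$ so that $|Z\cap A_j|>400$. Let $N$ be the set of vertices of $V\setminus W$ with at least $600$ non-neighbours in $Z$. By (P1), $N\cap A_j=\emptyset$ for every hard $j$.

\begin{lemma}\label{lem:Z}
Let $j$ be hard, let $w\in B_j\setminus N$, and let $Z'\subseteq Z$ with $|Z'|\ge 900$. Then $j$ is served by two vertices of $Z'\cup\{w\}$.
\end{lemma}
\begin{proof}
More than $400$ vertices of $Z$ are equal or adjacent to $w$, and fewer than $200$ of them lie in $M_j$. So either $w$ has more than $100$ neighbours in $Z\cap A_j$, or $|Z\cap B_j|>100$. In the first case use $w$ and a neighbour in $Z'\cap A_j$. In the second use a vertex of $Z'\cap B_j$ and a vertex of $Z'\cap A_j$.
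\end{proof}

We define a graph $F$ whose vertices are the requests, the vertices of $V$, and a new vertex $j^*$ for each easy request $j$. It has edges of four types:
\begin{enumerate}
\item $jv$ for $v\in M_j$, of cost $0$ if $v\in W$ and of cost $1$ otherwise;
\item $jj^*$ for easy $j$, of cost $1$;
\item $jw$ for hard $j$ and $w\in B_j\setminus(N\cup W)$, of cost $2$;
\item $xy$ for adjacent vertices $x\in V\setminus(N\cup W)$ and $y\in N$, of cost $2$.
\end{enumerate}

Every $W$-routing of $t'$ requests gives a matching of $F$ of size $t'$ and of no greater cost, as follows. A request assigned a single vertex gives an edge of type 1, and an easy holder gives an edge of type 2. Let a hard request $j$ hold $ab$, where $a\in A_j$ and $b\in B_j$, and note that $a\notin N$. If $b\notin N$, we take the edge $jb$ of type 3 and call $a$ its {\em companion}. If $b\in N$, we take the edge $ab$ of type 4 and leave $j$ uncovered.

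Let $M$ be the matching given by $R$. No holder $j$ of $R$ is easy, since otherwise we could lower the cost by assigning it a vertex of $Z\cap M_j$. So $M$ has no edge of type 2, and $\cost(M)=f(t)$. We choose a second matching $M'$ of $F$ according to two cases.
\begin{description}
\item[(a)] If $F$ has a matching of size $t$ and cost less than $f(t)$, let $M'$ be such a matching with $|M\sd M'|$ minimum.
\item[(b)] Otherwise, let $M'$ be a minimum cost matching of size $t+1$ and, subject to this, let $|M\sd M'|$ be minimum.
\end{description}
In both cases $\cost(M')\le n-c$. We will turn $M'$ into a $W$-routing of $|M'|$ requests of no greater cost.

\subsection{Exchanges}

Call the edges of $M'\setminus M$ {\em new}, and let $X$ be the set of vertices of $F$ covered by neither $M$ nor $M'$.

\begin{lemma}\label{lem:exchange}
The graph $M\sd M'$ has at most two components with edges. Moreover, let $uv$ and $u'v'$ be new edges of cost $2$ such that $u,v,u',v'$ occur in this order along one component. Then $F$ does not have both an edge with ends in $X\cup\{u,v'\}$ and an edge with ends in $X\cup\{v,u'\}$.
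\end{lemma}
\begin{proof}
We first observe that there are no matchings $M_1,M_2$ with $|M_1|=|M'|$ and $|M_2|=|M|$ such that $|M\sd M_i|<|M\sd M'|$ for $i=1,2$ and
\[
\cost(M_1)+\cost(M_2)\le\cost(M')+\cost(M).
\]
Indeed, in both (a) and (b) we would have $\cost(M_2)\ge\cost(M)$. Hence $\cost(M_1)\le\cost(M')$, contrary to the choice of $M'$.

Since $|M'|-|M|\in\{0,1\}$, if there are three or more components, then one or two of them form a set $Q$ with equally many edges from $M$ and $M'$. The matchings $M_1=M'\sd Q$ and $M_2=M\sd Q$ contradict the observation.

Now let $g$ and $g'$ be two edges as in the statement, in that order. Let $Q$ be the subpath from $v$ to $u'$ avoiding $u$. It starts and ends with an edge of $M$. Put
\[
M_1=(M'\sd Q)-uv-u'v'+g,\qquad M_2=(M\sd Q)+g'.
\]
These are matchings of sizes $|M'|$ and $|M|$, and both are closer to $M$ than $M'$ is. As $g$ and $g'$ cost at most $2$ each, this again contradicts the observation.
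\end{proof}

In particular, at most four vertices are covered by exactly one of $M$ and $M'$. Fix a direction of traversal for each component. Two new edges of type 3 are {\em parallel} if they lie in the same component and their requests both come first or both come second. For new edges of type 4 we use the same definition, with the end in $N$ in place of the request. Among any five new edges of one of these types, two are parallel.

\begin{lemma}\label{lem:few}
\begin{enumerate}
\item[(i)] For each $z\in X\cap(V\setminus W)$, there are at most eight new edges $jw$ of type 3 such that $\{w,z\}$ does not serve $j$.
\item[(ii)] Each hard request $h\in X$ rejects at most four new edges of type 4.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For such an edge, either $z\in B_j$, or $z\in A_j$ and $z$ is not adjacent to $w$. Among nine such edges, two parallel ones satisfy the same alternative. Name them $jw$ and $j'w'$ so that $j,w,j',w'$ occur in this order, in one of the two directions. In each of the following cases we obtain two edges forbidden by Lemma \ref{lem:exchange}.

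If $z\in B_j\cap B_{j'}$ and $z\notin N$, take $jz$ and $j'z$. If $z\in B_j\cap B_{j'}$ and $z\in N$, take $w'z$ and $wz$, which are edges of type 4 by (P1). Finally, let $z\in A_j\cap A_{j'}$ be adjacent to neither $w$ nor $w'$. By (P1), $w'\in B_j\cup M_j$ and $w\in B_{j'}\cup M_{j'}$, so we may take $jw'$ and $j'w$.

(ii) Suppose that $h$ rejects parallel edges $xy$ and $x'y'$, where $y,y'\in N$. Since $N\cap A_h=\emptyset$, all four ends lie in $B_h$. Then $hx$ and $hx'$ are edges of type 3 forbidden by Lemma \ref{lem:exchange}.
\end{proof}

\subsection{From the matching to a routing}

\begin{lemma}\label{lem:realize}
From $R$ and $M'$ we can construct, in polynomial time, a $W$-routing of $|M'|$ requests of cost at most $\cost(M')$.
\end{lemma}
\begin{proof}
For each edge of $M'$ we serve one request, at no more than the cost of that edge. A bounded number of edges are postponed and dealt with at the end using $Z$.

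{\em Types 1 and 2.} An edge $jv$ of type 1 assigns $v$ to $j$. The edges of type 2 are postponed. There are at most four of them, as $M$ covers no vertex $j^*$.

{\em Type 3.} An edge of $M\cap M'$ keeps its companion, unless the companion is covered by $M'$. In the latter case, which occurs at most four times, the edge is postponed.

Let $Y$ consist of the vertices of $X\cap(V\setminus W)$ that are neither in $Z$ nor companions of edges of $M\cap M'$. Suppose that $M'$ has $d$ edges of type 3. Then it covers at most $\cost(M')-d\le n-c-d$ vertices of $V\setminus W$. Since $c\ge|Z|+4$, it follows that $|Y|$ is at least the number of new edges of type 3. We hand out the vertices of $Y$ one by one. By Lemma \ref{lem:few}(i), as long as more than eight new edges $jw$ are waiting, the next vertex $z$ can be given to one for which $\{w,z\}$ serves $j$. The last eight or fewer are postponed.

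{\em Type 4.} Consider the requests in $X$ whose edge in $R$ is an edge of type 4 of $M$. They are hard. Those whose edge lies in $M'$ keep it. The others in turn take a new edge of type 4 that they accept, as long as more than four new edges of type 4 remain. This is possible by Lemma \ref{lem:few}(ii).

At most four holders of type 4 edges of $M$ are covered by $M'$. Also, $M'$ has at most five more edges of type 4 than $M$, because $|M'|\le|M|+1$ and the numbers of covered requests differ by at most four. Hence at most nine edges of type 4 are left without a request. We give them to distinct requests that are not covered by $M'$ and not yet served, which exist as $|M'|\le k$. These edges are postponed.

{\em Postponed edges.} There are at most $4+4+8+9=25$ of them. Each will use at most two vertices of $Z$, and $M'$ covers at most four vertices of $Z$. So at every stage more than $900$ vertices of $Z$ are available. An easy request $j$ takes a vertex of $Z\cap M_j$. For an edge of type 3 we apply Lemma \ref{lem:Z}. A hard request $h$ with an edge $xy$ of type 4, where $y\in N$, either accepts it or has $x\in B_h\setminus N$. In the latter case we apply Lemma \ref{lem:Z} again.
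\end{proof}

By Lemma \ref{lem:realize} and the definition of $f(t)$, case (a) cannot occur. In case (b), $M'$ can be computed in polynomial time by weighted matching, and $\cost(M')\le f(t+1)$. So Lemma \ref{lem:realize} gives a $W$-routing of $t+1$ requests of cost $f(t+1)$. Starting from the empty routing, we obtain Theorem \ref{thm:spare}.

\section{Absorbers}\label{sec:abs}

Let $J$ be a set of requests and let $U\subseteq V$. Two vertices of $V\setminus U$ are {\em equivalent} if they have the same neighbours in $U$ and, for each $j\in J$, lie in the same one of $A_j,B_j,M_j$. Let $W$ be a union of equivalence classes. The triple $(J,U,W)$ is an {\em absorber} of {\em size} $|J|+|U|$ if the following two conditions hold.
\begin{description}
\item[A1] After deleting $U$, the requests outside $J$ have a $W$-routing with at least $c$ spare vertices.
\item[A2] For every set $L$ of $c$ vertices of $V\setminus(U\cup W)$, the requests of $J$ have a routing inside $U\cup L$.
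\end{description}

\begin{lemma}\label{lem:useabs}
For every constant $a$, there is a polynomial-time algorithm that finds a routing whenever there is an absorber of size at most $a$.
\end{lemma}
\begin{proof}
There are polynomially many choices of $J$ and $U$, and for each of them at most $2^{3^a}$ choices of $W$. For each triple, apply Theorem \ref{thm:spare} to the instance in (A1). If it succeeds, take $c$ spare vertices and try to route $J$ by exhaustive search.
\end{proof}

We now describe two patterns that give absorbers. In both proofs we start from a routing and take one vertex away from each of $c$ holders, which we call {\em deficient}. The set $J$ consists of the deficient holders and some others, and $U$ consists of the vertices that these holders still have. With $W=\emptyset$, condition (A1) then holds automatically. A member of $J$ is {\em fresh} if we have not yet changed its assignment while absorbing $L$.

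\subsection{Blocks}

A {\em $p$-block} of a routing is a pair $(H,H')$ of disjoint sets of $p$ holders each, such that $h$ rejects $e_j$ and $j$ separates $e_h$ for all $h\in H$ and $j\in H'$.

\begin{lemma}\label{lem:block}
There is a constant $p$ such that if some routing has a $p$-block, then there is an absorber of size at most $6p$.
\end{lemma}
\begin{proof}
For $h\in H$ and $j\in H'$, record which side of $h$ contains $e_j$. Exactly one end of $e_h$ lies in that side of $h$, and we also record which side of $j$ contains this end. If $p$ is large, the bipartite Ramsey theorem gives a $2c$-block on which both records are constant. Renaming sides, we may write $e_h=x_hy_h$ and $e_j=a_jb_j$ so that for all $h$ and $j$ in this smaller block,
\[
a_j,b_j,x_h\in A_h,\quad y_h\in B_h,\qquad a_j,x_h\in A_j,\quad b_j,y_h\in B_j .
\]
Let $J$ consist of its $4c$ holders and let $W=\emptyset$. We make $c$ of the holders $j$ deficient by taking away $a_j$. It remains to show how one vertex $\ell\in L$ repairs one deficient holder $j_0$, using one fresh non-deficient $j$ and at most two fresh holders $h,h'$.

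We first free a vertex $z\in\{a_j,b_j\}$. This is immediate if $\{\ell,a_j\}$ or $\{\ell,b_j\}$ serves $j$. Otherwise $\ell$ lies in a side of $j$ and is not adjacent to the end $z$ of $e_j$ in the other side. By (P1), $\ell$ is adjacent to the other end $z'$, and $\ell\notin A_h$ since $z\in A_h$. Thus $h$ can take $\{\ell,z'\}$ and $j$ can take $e_h$, which frees $z$.

The vertices $z$, $x_{h'}$ and $b_{j_0}$ all lie in the clique $A_{h'}$. If $z$ is adjacent to $y_{h'}$, then $h'$ takes $zy_{h'}$ and $j_0$ takes $x_{h'}b_{j_0}$. If not, then $z\notin B_{j_0}$ by (P1), and so $\{z,b_{j_0}\}$ serves $j_0$.
\end{proof}

\subsection{Incompatible holders}

Two holders are {\em compatible} if each accepts the edge of the other.

\begin{lemma}\label{lem:incomp}
There is a constant $\sigma$ such that if some routing has $\sigma$ pairwise incompatible holders, then there is an absorber of size at most $3\sigma$.
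\end{lemma}
\begin{proof}
Write $e_j=a_jb_j$ with $a_j\in A_j$ and $b_j\in B_j$. Order the holders, and colour each pair $i<j$ by the positions of $a_i,b_i$ in $(A_j,B_j,M_j)$ and of $a_j,b_j$ in $(A_i,B_i,M_i)$. If $\sigma$ is large, Ramsey's theorem gives a monochromatic sequence of $11c+1$ holders. Reversing the order and renaming sides if necessary, we may assume that $a_i,b_i\in A_j$ for all $i<j$. Discard the last holder. By (P1), the ends of the remaining edges form a clique. One of the following alternatives holds for all $i<j$ simultaneously:
\[
\mbox{(I) $i$ accepts $e_j$;}\qquad \mbox{(II) $a_j,b_j\in B_i$;}\qquad \mbox{(III) $a_j,b_j\in A_i$.}
\]
We make the last $c$ remaining holders $j$ deficient by taking away $a_j$, and call the first $10c$ {\em workers}. Any end of a worker's edge, together with $b_j$, serves a deficient holder $j$. So to verify (A2) it is enough to free $c$ such ends.

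Let $\ell$ be a vertex not on the edge of a worker. If $\{\ell,a_i\}$ or $\{\ell,b_i\}$ serves a worker $i$, then $\ell$ frees an end of $e_i$. Otherwise, either $\ell\in A_i$ is not adjacent to $b_i$, or $\ell\in B_i$ is not adjacent to $a_i$. The former happens for at most one worker, since $b_i\in A_j$ for $i<j$. In the latter case we say that $\ell$ {\em jams} $i$. Note that then $\ell$ is adjacent to $b_i$, by (P1).

{\em Cases (I) and (II).} Let $J$ consist of the $11c$ holders and let $W=\emptyset$. For each $\ell\in L$ take three fresh workers. We are done unless $\ell$ jams two of them, say $i<j$. Then $\ell\in B_i$ is not adjacent to $a_j$, so (II) does not hold. Hence $j$ can take $b_i\ell$ and $i$ can take $e_j$, which frees $a_i$.

{\em Case (III).} Now $a_j,b_j\in A_i$ for all distinct workers $i,j$. Call a vertex {\em bad} if it jams all but at most $c+1$ workers. No vertex of the clique above is bad. We absorb the non-bad vertices of $L$ first. Each of them can free an end at $c+1$ or more workers, so a fresh worker is always available.

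Next we absorb bad vertices in pairs. Fewer than $2c$ workers are used in total, so any two bad vertices $\ell,\ell'$ jointly jam at least $17$ fresh workers. For two such workers $i,j$, let $i$ take $b_j\ell$ and let $j$ take $b_i\ell'$. This frees $a_i$ and $a_j$. Thus, only a single bad vertex $\ell$ may be left.

Suppose that no edge of the given routing has a bad end. Let $J$ consist of the $11c$ holders and let $W$ be the set of bad vertices, which is a union of equivalence classes. Then (A1) holds, and (A2) holds because $L$ contains no bad vertex.

Suppose instead that some request $g$ holds an edge $wv$ with $v$ bad. Name its sides so that $w\in A_g$ and $v\in B_g$. Add $g$ to $J$, add $w$ and $v$ to $U$, and let $W=\emptyset$. Among $17$ fresh workers $i$ jammed by both $\ell$ and $v$, there are three that agree on each of the statements $a_i\in M_g$, $b_i\in A_g$ and $w\in A_i$. Call them $1,2,3$. Since $a_i$ is not adjacent to $v$, we have $a_i\notin B_g$.

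If $a_i\in M_g$, then $g$ takes $a_1$, worker 1 takes $b_2\ell$ and worker 2 takes $b_1v$, which frees $a_2$. Otherwise $a_1,a_2,a_3\in A_g$. By (P1), $w$ is then adjacent to these three vertices, and $\ell\notin A_g$. We reassign as in the following table, where a dash means no change.
\[
\begin{array}{cc|cccc|c}
b_i\in A_g & w\in A_i & g & 1 & 2 & 3 & \mbox{freed}\\ \hline
\mbox{yes}&\mbox{yes}& b_1\ell & wv & - & - & a_1\\
\mbox{no}&\mbox{yes}& a_1b_1 & b_2\ell & wv & - & a_2\\
\mbox{yes}&\mbox{no}& b_1\ell & b_2v & wa_2 & - & a_1\\
\mbox{no}&\mbox{no}& a_1b_1 & wa_2 & b_3\ell & b_2v & a_3
\end{array}
\]
Every entry is an edge whose ends do not lie in the same side of the request receiving it. So the last bad vertex is absorbed too.
\end{proof}

\section{Instances without Blocks or Incompatible Sets}\label{sec:rigid}

Fix $p$ and $\sigma$ as in Lemmas \ref{lem:block} and \ref{lem:incomp}. In this section we assume that a routing exists, but that no routing has a $p$-block or $\sigma$ pairwise incompatible holders. We use the constants
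\[
q=4p,\qquad \mu=pq+2p,\qquad \kappa=2\mu\sigma^2,\qquad \beta=q\sigma+2\mu+4\kappa+4q .
\]
The word {\em bounded} means at most an absolute constant.

A routing is {\em minimum} if it uses as few vertices as possible. A request that accepts an edge without separating it is served by one end of the edge. Hence we have the following property.
\begin{description}
\item[P2] Suppose that the edges of a minimum routing are permuted among the holders so that each holder accepts its new edge. Then each holder separates its new edge. In particular, compatible holders separate each other's edges.
\end{description}

\subsection{Clusters}

A {\em cluster} of a minimum routing is a set $\Phi$ of $\beta$ holders whose sides and edges $e_j=a_jb_j$ can be named so that $a_j\in A_{j'}$ and $b_j\in B_{j'}$ for all $j,j'\in\Phi$. We fix such names for each cluster. Thus, every member of $\Phi$ separates the edge of every member.

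Let $g\notin\Phi$ be a holder, and list the two ends of $e_g$ in a fixed order. The {\em profile} of $g$ on $\Phi$ records, for each $j\in\Phi$, whether $g$ accepts $e_j$ and the positions of the two ends of $e_g$ in $(A_j,B_j,M_j)$. There are at most $18^\beta$ profiles. We call $g$ {\em remote} from $\Phi$ if it is compatible with fewer than $q$ members. We call $g$ {\em attached} to $\Phi$ if we can write $e_g=xy$ so that all but at most $q$ members $j$ are compatible with $g$ and satisfy $x\in A_j$ and $y\in B_j$.

\begin{lemma}\label{lem:attached}
All but a bounded number of holders outside a cluster $\Phi$ are remote from $\Phi$ or attached to $\Phi$.
\end{lemma}
\begin{proof}
Otherwise, there is a set $H$ of $p$ holders with the same profile that are neither remote nor attached. At least $4p$ members of $\Phi$ are compatible with them. By (P2), we may write $e_g=x_gy_g$ for $g\in H$ and split these members into sets $\Phi'$ and $\Phi''$, with $|\Phi'|\ge 2p$, so that
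\[
x_g\in A_j,\ y_g\in B_j\ \mbox{ for } j\in\Phi',\qquad x_g\in B_j,\ y_g\in A_j\ \mbox{ for } j\in\Phi''.
\]
More than $q$ members lie outside $\Phi'$. So there is a set $\Phi^*\subseteq\Phi\setminus\Phi'$ of $p$ members for which one of the following holds:
\begin{enumerate}
\item[(i)] every $g\in H$ rejects the edge of every member of $\Phi^*$;
\item[(ii)] every member of $\Phi^*$ rejects $e_g$ for every $g\in H$;
\item[(iii)] $\Phi^*\subseteq\Phi''$.
\end{enumerate}
In cases (i) and (ii), exchange the edges of $H$ with those of a set $H'\subseteq\Phi'$ of $p$ members. In the new routing, $(H,\Phi^*)$ is a $p$-block in case (i), and $(\Phi^*,H')$ is a $p$-block in case (ii).

In case (iii), choose two members $j,j'\in\Phi'$ for each $g\in H$, all distinct. The vertices $x_g$ and $b_{j'}$ lie in the same side of each member of $\Phi^*$, and so do $y_g$ and $a_{j'}$. Hence both pairs are edges. Let $g$ take $e_j$, let $j$ take $x_gb_{j'}$, and let $j'$ take $a_{j'}y_g$. Now $\Phi^*$ and the set of the $p$ members $j$ form a $p$-block. In every case we have a contradiction.
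\end{proof}

Choose a minimum routing $T$ and disjoint clusters $\Phi_1,\dots,\Phi_r$ of $T$ with the following property: for $i<i'$, all members of $\Phi_{i'}$ have the same profile on $\Phi_i$ and are remote from $\Phi_i$. Make this choice, over all minimum routings, so that $r\ge 0$ is as large as possible.

\begin{lemma}\label{lem:clusters}
We have $r<\sigma$, and all but a bounded number of holders of $T$ belong to a cluster $\Phi_i$ or are attached to one.
\end{lemma}
\begin{proof}
Suppose that $r\ge\sigma$. Choose one member from each of $\Phi_\sigma,\Phi_{\sigma-1},\dots,\Phi_1$ in turn. Each chosen member is compatible with fewer than $q$ members of any earlier cluster, and $\beta>q\sigma$. So we can make the chosen members pairwise incompatible, a contradiction.

By Lemma \ref{lem:attached}, it remains to bound the number of holders outside the clusters that are remote from all of them. If there are sufficiently many, then many have the same profiles on all clusters. Since no $\sigma$ holders are pairwise incompatible, Ramsey's theorem gives many of these that are pairwise compatible. By (P2) and the bipartite Ramsey theorem, they include disjoint sets $P$ and $P'$ of size $\beta$ such that each request of $P$ has the first ends of all edges of $P'$ in one of its sides and the second ends in the other.

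Exchange the edges of $P$ with those of $P'$. The result is a minimum routing in which $P$ is a cluster. The members of $P$ keep their common profiles on $\Phi_1,\dots,\Phi_r$, so we may take $\Phi_{r+1}=P$. This contradicts the choice of $r$.
\end{proof}

Put each holder outside the clusters that is attached to some cluster into one set $C_i$ such that it is attached to $\Phi_i$. The other holders outside the clusters are {\em exceptional}.

\begin{lemma}\label{lem:common}
There is a set $\Psi$ of at most $\mu\sigma^2$ requests such that, for all indices $i$ except possibly one, fewer than $p$ holders in $C_i$ have an edge accepted by every request of $\Psi$.
\end{lemma}
\begin{proof}
Consider two clusters. The members of the later one have a common profile on the earlier one and are incompatible with more than $\beta-q\ge2\mu$ of its members. So we can name the two clusters $\Phi_i,\Phi_{i'}$ and find sets $H\subseteq\Phi_i$ and $H'\subseteq\Phi_{i'}$ of size $\mu$ such that every request of $H$ rejects the edge of every request of $H'$. Let $\Psi$ be the union of these sets $H$ and $H'$ over all pairs of clusters. Call an edge {\em common} if every request of $\Psi$ accepts it.

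Suppose that both $C_i$ and $C_{i'}$ contain $p$ holders with common edges, and let $H,H'$ be as above. Arrange these holders in $p$ pairs $(g,g')$ with $g\in C_i$ and $g'\in C_{i'}$. For each pair choose $h\in H$ compatible with $g$ and $h'\in H'$ compatible with $g'$, all distinct. This is possible as $\mu\ge p+q$. Let $h$ take $e_{g'}$, let $g'$ take $e_{h'}$, let $h'$ take $e_g$, and let $g$ take $e_h$. By (P2), the result is a routing in which all these requests are holders.

Each of the $p$ edges $e_{g'}$ is separated by all but at most $q$ members of $H'$. Since $\mu=pq+2p$, there are $p$ members of $H'$ that kept their own edges and separate all these edges $e_{g'}$. Together with the $p$ chosen requests $h$, they form a $p$-block, a contradiction.
\end{proof}

Renumber the clusters so that the possible exception in Lemma \ref{lem:common} is $i=1$. For $i\ge2$, remove the holders with common edges from $C_i$ and declare them exceptional. The number of exceptional holders is still bounded. Let $\mathcal K$ be the set of sides of requests of $\Psi$, so that $|\mathcal K|\le\kappa$. For $i\ge 2$, the edge of each holder in $C_i$ now lies inside a clique of $\mathcal K$. We fix one such clique for each of these edges.

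\subsection{Perfect matching form}

Set aside the members of the clusters and the exceptional holders, together with their edges. Let $\mathcal R'$ be the set of remaining requests and $V'$ the set of remaining vertices. For each $i$, let $A^i$ consist of the vertices of $V'$ that lie in $A_j$ for all but at most $q$ members $j$ of $\Phi_i$, and define $B^i$ likewise. These two sets are disjoint. A request of $\mathcal R'$ is {\em eligible} for $i$ if it separates all but at most $q$ edges of $\Phi_i$. By (P2), each holder in $C_i$ is eligible for $i$, and its edge joins $A^i$ to $B^i$.

Let $n_i=|C_i|$ for $i\ge 1$, and let $n_0$ be the number of vertices not used by $T$. For $i\ge2$ and $K\in\mathcal K$, let $n_{i,K}$ be the number of edges of $C_i$ whose fixed clique is $K$. We define a graph $D$ on $\mathcal R'\cup V'$ and some dummy vertices. It consists of:
\begin{enumerate}
\item the edges $jv$ with $j\in\mathcal R'$ and $v\in M_j\cap V'$;
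\item the edges of $G$ between $A^1$ and $B^1$ (none if $r=0$);
\item for each $i\ge 1$, $n_i$ dummies adjacent to the requests eligible for $i$;
\item for each $i\ge2$ and $K\in\mathcal K$, $n_{i,K}$ {\em couples} of dummies, where the first dummy of a couple is adjacent to all of $A^i\cap K$ and the second to all of $B^i\cap K$;
\item $n_0$ dummies adjacent to all of $V'$.
\end{enumerate}

Let $S$ be a perfect matching of $D$. Let $I_i(S)$ be the set of requests matched to the $n_i$ dummies of item 3. Let $E_1(S)$ be the set of edges of $S$ from item 2. For $i\ge2$, let $E_i(S)$ contain, for each couple with index $i$, the pair of vertices matched to that couple. This pair is an edge of $G$, because $K$ is a clique.

The routing $T$ gives a perfect matching $S_0$ in which $I_i(S_0)=C_i$ and $E_i(S_0)$ is the set of edges held by $C_i$. All perfect matchings have the same number of edges from item 1, and hence also from item 2. Therefore $|I_i(S)|=|E_i(S)|=n_i$ for every $S$ and $i\ge1$.

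We call $S$ {\em good} if, for every $i$, the edges of $E_i(S)$ and the edges of $\Phi_i$ can be assigned bijectively to the requests of $I_i(S)\cup\Phi_i$ so that each request accepts its edge. This can be tested by bipartite matching. These assignments, the edges of $S$ from item 1 and the edges of the exceptional holders together give a routing.

\subsection{Every perfect matching is good}

Let $\varphi(S)$ be the largest $t$ such that, for some $i$, there are $t$ requests of $I_i(S)$ and $t$ edges of $E_i(S)$ with each of these requests rejecting each of these edges. If $r=0$, put $\varphi(S)=0$. We show that $\varphi$ has a wide gap in its range and changes only in small steps.

\begin{lemma}\label{lem:gap}
We have $\varphi(S_0)<p$. If a perfect matching $S$ satisfies $\varphi(S)\le\beta-p-3q$, then $S$ is good and $\varphi(S)<p$.
\end{lemma}
\begin{proof}
Suppose that $H,H'\subseteq C_i$ are sets of size $p$ such that each request of $H$ rejects the edge of each request of $H'$. They are disjoint, as every holder accepts its own edge. Let each of these $2p$ holders exchange its edge with a compatible member of $\Phi_i$, using distinct members. Then $H$ and the members that receive the edges of $H'$ form a $p$-block. Hence $\varphi(S_0)<p$.

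Now let $\varphi(S)\le\beta-p-3q$. Fix $i$ and $\pi\in\{0,p\}$. Remove any $\pi$ elements from each of $I_i(S)$, $\Phi_i$, $E_i(S)$ and the set of edges of $\Phi_i$. We claim that the remaining $n_i+\beta-2\pi$ edges can be assigned bijectively to remaining requests that accept them.

If not, Hall's theorem gives nonempty sets $H$ of remaining requests and $E$ of remaining edges such that every request of $H$ rejects every edge of $E$, and $|H|+|E|>n_i+\beta-2\pi$. Each request under consideration rejects at most $q$ edges of $\Phi_i$, and each edge is rejected by at most $2q$ members of $\Phi_i$. Thus
\[
|H\cap I_i(S)|+|E\cap E_i(S)|>n_i+\beta-2\pi-3q .
\]
Both terms on the left are at most $n_i-\pi$, so both exceed $\beta-\pi-3q\ge\varphi(S)$. This contradiction proves the claim. Taking $\pi=0$, we see that $S$ is good.

Finally, suppose that a set $H$ of $p$ requests of $I_i(S)$ rejects a set $E$ of $p$ edges of $E_i(S)$. Give the requests of $H$ distinct edges of $\Phi_i$ that they separate. Give the edges of $E$ to distinct members of $\Phi_i$ that separate them, and let $H'$ be the set of these members. Both steps are possible as $\beta\ge p+2q$. Apply the claim with $\pi=p$ for this index and with $\pi=0$ for the others. We obtain a routing in which $(H,H')$ is a $p$-block, a contradiction.
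\end{proof}

An {\em odd chord} of an even cycle $C$ of $D$ is an edge of $D$, not on $C$, whose ends are at odd distance along $C$. Two perfect matchings are {\em neighbours} if their symmetric difference is a single cycle without odd chords.

\begin{lemma}\label{lem:step}
Any two perfect matchings of $D$ are joined by a sequence in which consecutive matchings are neighbours. If $S$ and $S'$ are neighbours, then $\varphi(S')\le\varphi(S)+4\kappa$.
\end{lemma}
\begin{proof}
For the first statement, it is enough to consider $S$ and $S'$ that differ by one cycle $C$. An odd chord divides $C$ into two paths, one of which starts and ends with an edge of $S$. Switching $S$ along this path and the chord gives a perfect matching that differs from each of $S$ and $S'$ by a shorter cycle. The statement follows by induction on the length of $C$.

Now let $C=S\sd S'$ have no odd chord. Suppose that $uv$ and $u'v'$ are distinct edges of $S'$ on $C$, that $u$ and $u'$ are at even distance along $C$, and that $uv'$ and $u'v$ are edges of $D$. Neither of the last two edges is an odd chord, so both lie on $C$, and $C$ has length four. This has two consequences, both of which also hold when $C$ has length four.

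First, $C$ contains at most two dummies with the same neighbourhood. So at most two requests of $I_i(S')$ are outside $I_i(S)$, and for $i\ge 2$ at most $4\kappa$ edges of $E_i(S')$ are outside $E_i(S)$.

Second, a request $h$ rejects at most four edges of $E_1(S')\setminus E_1(S)$. Indeed, among five such edges, two lie in the same side of $h$ and have their ends $u,u'\in A^1$ at even distance along $C$. If $v,v'\in B^1$ are their other ends, then $uv'$ and $u'v$ are edges of $D$ by (P1).

Consequently, from sets of requests and edges that witness $\varphi(S')$, we can delete at most two requests and at most $4\kappa$ edges to obtain such sets for $S$.
\end{proof}

We have $\beta-p-3q\ge p+4\kappa$. By Lemmas \ref{lem:gap} and \ref{lem:step}, if $\varphi(S)<p$, then $\varphi(S')<p$ for every neighbour $S'$ of $S$. Starting from $S_0$, we obtain the following:

\begin{theorem}\label{thm:good}
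The graph $D$ has a perfect matching, and every perfect matching of $D$ is good.
\end{theorem}

\section{Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:routing}, it suffices to find a routing whenever one exists. We run two procedures. Their output is checked, so we never accept a negative instance.

The first procedure is the algorithm of Lemma \ref{lem:useabs} with $a=\max\{6p,3\sigma\}$. By Lemmas \ref{lem:block} and \ref{lem:incomp}, it succeeds if some routing has a $p$-block or $\sigma$ pairwise incompatible holders.

The second procedure tries all possibilities for the data that define $D$ in Section \ref{sec:rigid}:
\begin{itemize}
\item the clusters $\Phi_1,\dots,\Phi_r$, with their edges and the names of their sides;
\item the exceptional holders, with their edges;
\item the set $\Psi$;
\item the numbers $n_i$ and $n_{i,K}$.
\end{itemize}
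These consist of a bounded number of requests, vertices and integers between $0$ and $|V|$, so there are polynomially many possibilities. For each, we construct $D$, compute a perfect matching if there is one, and test whether it is good. Suppose that a routing exists and the first procedure fails. Then the assumptions of Section \ref{sec:rigid} hold, and by Theorem \ref{thm:good} the correct choice of data yields a routing.
\end{proof}

The algorithm can also minimize the total length of the paths.

\begin{corollary}
In a $3P_1$-free graph, disjoint paths of minimum total length joining given terminal pairs can be found in polynomial time whenever such paths exist.
\end{corollary}
\begin{proof}
After adjacent pairs are removed, we need a routing that uses as few vertices as possible. Add $d$ new pairs of terminals, each new terminal being adjacent to all vertices except its partner. The graph remains $3P_1$-free. The new instance has a routing if and only if the old one has a routing that leaves at least $d$ vertices of $V$ unused. We find the largest such $d$ by Theorem \ref{thm:main}.
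\end{proof}

\section{Discussion}\label{sec:dis}

Together with the hardness result of Kern {\em et al.} \cite{KMPSL}, Theorem \ref{thm:main} shows that, unless P${}={}$NP, DP is polynomial-time solvable on graphs of independence number at most $\alpha$ exactly when $\alpha\le2$. We leave two questions open.
\begin{itemize}
\item What is the complexity of DP and DCS on $(2P_1+P_2)$-free graphs? Our proof does not cover this last case. There a vertex may be adjacent to neither terminal of a pair, a side need not be a clique, and an induced path may have three inner vertices.
\item Is there an algorithm for $3P_1$-free graphs whose running time is a polynomial of small degree? Our exponent comes from repeated applications of Ramsey's theorem and is very large.
\end{itemize}

\end{document}
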